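# Stability range of $p$-band condensates in deep optical lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when a $p$-band condensate in a deep one-dimensional lattice is dynamically stable, keeping all bands and all quasi-momenta in the Gross-Pitaevskii theory. We prove that the known three-mode instability is the only one until the chemical potential reaches a critical fraction of the lattice depth, which lies between $0.866$ and $0.9$. At that point a second instability appears, and its rate grows without bound with the depth. We also show that a simple superlattice is stable for all chemical potentials up to $90\%$ of its barrier height. A key step is a proof that the one-node state of a harmonic trap is linearly stable at every repulsive interaction strength.

## I. Introduction

Bosons can be prepared in the $p$-band of an optical lattice [1,2], but collisions can move pairs of them to the $s$- and $d$-bands [3]. Martikainen [4] showed that this process can make a condensate dynamically unstable. He kept three on-site modes and found the loss rate $\Gamma=\sqrt{4(g_{ppsd}n_T)^2-\delta'^2}$, where $g_{ppsd}n_T$ is the pair coupling and $\delta'$ is the interaction-shifted detuning. This truncation is controlled only when the interaction energy is small compared with the band spacing.

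Xu *et al.* [5] later solved the untruncated problem numerically in two-dimensional lattices and found stability below a critical interaction. In a single well the analogous state is the one-node state, or dark soliton. Numerically it is stable in a harmonic trap and can have an instability window in an anharmonic one [6,7]. Stability in the harmonic trap has been proved near the linear limit [8]. In the opposite, Thomas-Fermi limit, the soliton frequency is known from asymptotic methods [9,10], and there are rigorous results on the profile [11] and on the spectrum of the ground state [12]. Simulations show that anharmonicity affects the coupling of the soliton to sound [13]. We know of no proof covering all interaction strengths in the trap, or a comparable range in a lattice.

Here we give such proofs and locate the end of the stable range. In Sec. II we state the main result and a counting criterion. In Sec. III we treat weak, intermediate and strong interactions, derive the second instability, and discuss superlattices. Sec. IV contains concluding remarks.

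## II. Formalism

We measure energy in recoil units, take the lattice period to be $\pi$, and absorb the repulsive coupling into $\Psi$:
$$i\partial_t\Psi=\left[-\partial_x^2+V_LW(x)+|\Psi|^2\right]\Psi .\tag{1}$$
The shape $W$ is smooth, even and $\pi$-periodic, with $W(0)=0$, $W''(0)=2$ and $W'>0$ on $(0,\pi/2)$. The standard lattice is $W=\sin^2x$.

The condensate is $\Psi=e^{-i\mu t}\psi$, where $\psi$ is odd about $0$, even about $\pi/2$, and positive on $(0,\pi)$. It exists and is unique for every $\mu$ above the $p$-band minimum $E_p$ (by the argument of [14]). We write $\rho=\psi^2$ and $w=\psi'/\psi$. The on-site interaction energy is
$$U=\frac{V_L^{1/4}}{\sqrt{2\pi}}\int_{-\pi/2}^{\pi/2}\rho\,dx .$$

The Bogoliubov-de Gennes (BdG) equations are
$$L_+f=\omega h,\qquad L_-h=\omega f,\tag{2}$$
with $L_-=-\partial_x^2+V_LW+\rho-\mu$, $L_+=L_-+2\rho$, and Bloch conditions at quasi-momentum $k$. The loss rate is $\Gamma=2\sup\operatorname{Im}\omega$, taken over all modes and all $k$. Dynamical stability means $\Gamma=0$.

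For $0<m<W(\pi/2)$ define $t_m\in(0,\pi/2)$ by $W(t_m)=m$. Let $\lambda=\lambda_1<\lambda_2<\dots$ be the eigenvalues of the hydrodynamic problem (cf. [15])
$$-[(m-W)\vartheta']'=\lambda\vartheta\ \text{ on }(0,t_m),\qquad\vartheta(0)=0,\quad\vartheta\text{ bounded}.\tag{3}$$
The function $\lambda(m)$ is continuous and tends to $\lambda(0)=2$. For $W=\sin^2x$ we show in Sec. III D that $\lambda(m)=1$ has a unique root $m_*$, and that $\sqrt3/2<m_*<9/10$. Let $\vartheta_*$ be the corresponding eigenfunction, with unit $L^2$ norm.

**Theorem 1.** *Let $W=\sin^2x$ and $U_\pm=8(3\pm2\sqrt2)$. For every small $\sigma>0$, the following hold for all sufficiently large $V_L$.*

*(a) If $U_-+\sigma\le U\le U_+-\sigma$, then $\Gamma$ is within $\sigma$ of $\frac18\sqrt{(U-U_-)(U_+-U)}$.*

*(b) $\Gamma=0$ if $U\le U_--\sigma$. Also $\Gamma=0$ if $U\ge U_++\sigma$ and $\mu\le(m_*-\sigma)V_L$.*

*(c) There is a $\mu$ with $|\mu/V_L-m_*|<\sigma$ at which $\Gamma\ge(C_*-\sigma)V_L^{1/4}$, where $C_*=(2m_*)^{1/4}|\vartheta_*'(0)|>0$.*

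Part (a) justifies the formula of [4] in deep lattices. The three-mode theory requires $U\ll V_L^{1/2}$, whereas (b) extends to $U$ of order $V_L^{5/4}$. Part (c) shows that this range is sharp.

To count modes, write $X=(f,h)$, $\mathcal L=\operatorname{diag}(L_+,L_-)$, $J(f,h)=(h,f)$ and $H_\omega=\mathcal L-\omega J$. The energy of a mode is $\langle X,\mathcal LX\rangle$, and $n(\cdot)$ is the number of negative eigenvalues. The next lemma adapts standard Krein-signature arguments [16,17].

**Lemma 1.** *(i) At each $k$, count the distinct frequencies that either have $\operatorname{Im}\omega>0$, or are real, nonzero and carry a mode of nonpositive energy. There are at most two. In particular, one frequency of the second kind implies stability at that $k$.*

*(ii) Let $0<\omega_1<\omega_2$. Suppose that $H_{\omega_1}$ is negative definite on a three-dimensional space of functions compactly supported in $(-\pi/2,\pi/2)$. Suppose also that $n(H_{\omega_2})\le1$ on $(0,\pi/2)$ with Neumann conditions. Then $\Gamma=0$.*

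*Proof.* Since $L_-\psi=0$ and $\psi>0$ on $(0,\pi)$, both $L_\pm$ are nonnegative on Bloch functions that vanish at $0$. Hence $n(\mathcal L)\le2$. Modes with frequencies $\omega,\omega'$ are $\mathcal L$-orthogonal unless $\omega'=\bar\omega$. The modes counted in (i), together with $\ker\mathcal L$, therefore span a space on which $\mathcal L\le0$. This bounds their number by $n(\mathcal L)$. The symmetry $(\omega,f,h)\to(-\omega,f,-h)$ gives the last claim of (i).

For (ii), drop the Bloch conditions and split into even and odd functions. On the half cell the odd form domain is contained in the even one. Thus $n(H_{\omega_2})\le2<n(H_{\omega_1})$ at every $k$. Some analytic eigenvalue branch of $H_\omega$ must then reach zero from below, at some $\omega>0$. Its slope there is $-\langle X,JX\rangle\ge0$, so the energy $\omega\langle X,JX\rangle$ is nonpositive. Now apply (i). ∎

## III. Nonlinear condensate stability

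It is enough to prove Theorem 1(a,b) along sequences with $V_L\to\infty$. After passing to a subsequence, $\nu=\mu/\sqrt{V_L}$ tends to $3$, to a finite limit above $3$, or to infinity. Secs. III A, B and C treat these cases for general $W$. In the last two cases $U\to\infty$.

### A. Weak interactions

Let $\nu\to3$, and put $\delta=-W''''(0)/8$. The semiclassical expansion [18] gives, for each fixed band and uniformly in $k$,
$$E_n(k)=(2n+1)\sqrt{V_L}-\tfrac{\delta}{4}(2n^2+2n+1)+o(1).$$
In oscillator units the Bloch functions on a cell converge, up to phases, to the oscillator states $\phi_n$. In these units $\psi\to0$, because the harmonic problem has no nonzero one-node solution at $\nu=3$. Thus $U=o(\sqrt{V_L})$ and the normalized $\psi$ tends to $\phi_1$.

In units of $\int\phi_0^4$, the overlaps of $\phi_1^2$ with $\phi_0^2$, $\phi_1^2$, $\phi_2^2$ and $\phi_0\phi_2$ are $\frac12$, $\frac34$, $\frac7{16}$ and $\frac{\sqrt2}8$. In particular $\mu=E_p+\frac34U+o(U)$.

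In the variables $u,v=(f\pm h)/\sqrt2$, the BdG operator is a self-adjoint diagonal operator plus a perturbation of norm $O(U)$. Exactly two unperturbed frequencies lie near $2\sqrt{V_L}$. They belong to the $d$-band component of $u$ and the $s$-band component of $v$, and all others are at a distance of order $\sqrt{V_L}$. On the corresponding spectral subspace the operator is
$$\begin{pmatrix}E_2-\mu+\frac78U&\frac{\sqrt2}8U\\-\frac{\sqrt2}8U&\mu-E_0-U\end{pmatrix}+o(1+U).\tag{4}$$
Its eigenvalues satisfy, uniformly in $k$,
$$(\omega_+-\omega_-)^2=\left(\delta-\tfrac38U\right)^2-\tfrac18U^2+o(1+U^2).\tag{5}$$

The two eigenvalues are either real or complex conjugate. If (5) is positive they are real and distinct. One of them then has negative energy, because $J$ is indefinite on this subspace, and Lemma 1(i) gives stability. If (5) is negative, the unstable frequency $\omega$ and its partner $-\bar\omega$ exhaust the count in Lemma 1(i), so they determine $\Gamma$.

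For $W=\sin^2x$ we have $\delta=1$, and the main term of (5) is $(U-U_-)(U-U_+)/64$. This proves (a), and proves (b) when $\nu\to3$.

### B. Role of the Kohn mode

When the interaction energy is comparable to the band spacing, the limiting problem is the fully nonlinear harmonic trap
$$-\psi''+x^2\psi+\psi^3=\nu\psi\quad\text{on }\mathbb R .$$
It has the exact center-of-mass (Kohn) mode $(f,h)=(-\psi',x\psi)$ at $\omega=2$. We show that the negative-energy mode can never reach this frequency.

**Theorem 2.** *For every $\nu>3$, all BdG frequencies of the one-node state of the harmonic trap are real.*

*Proof.* **Step 1: $w'\le0$ for $x>0$.** The stationary equation gives $(\rho w')'=\rho G$, where $G=2x+2\rho w$. Moreover $G'=2+2\rho(w'+2w^2)$. Near the origin $w'\to-\infty$.

Suppose that $w'>0$ on some maximal interval. At its left end $w'=0$ and $G\ge0$. Then $G$ and $\rho w'$ increase throughout the interval, which must therefore be unbounded. This contradicts $\rho w'=\psi\psi''-\psi'^2\to0$. It follows that
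$$Q:=2\rho^2-6\rho w'>0\qquad(x>0).$$

**Step 2: the Kohn mode spans the even kernel of $H_2$.** Let $(f,h)$ be a real even element of the kernel. For $x>0$ put $\xi=(h/\psi)'$, so that $2f=L_-h=-(\rho\xi)'/\psi$. With $q=x^2+\rho-\nu=w'+w^2$, direct differentiation gives
$$\psi^{-1}L_+(2f)=4x\xi+(4q-2\rho)\xi'+4w\xi''+\xi'''.$$
Differentiating again, and using $Q'=-\rho(12x+2\rho')$, we obtain
$$\left[\psi^{-1}L_+(2f)\right]'=4\xi+\rho^{-1}\left[(\rho\xi'')''-(Q\xi')'\right].\tag{6}$$
Since $L_+(2f)=4h$, the left side equals $4\xi$, so the last bracket vanishes.

The functions $\psi,f,h$ decay rapidly, while $w$ and its derivatives grow at most polynomially. Hence each $\psi\,\partial_x^j\xi$ decays rapidly. One integration then shows that $\eta=\xi'$ satisfies
$$(\rho\eta')'=Q\eta .\tag{7}$$
If $\eta(x_0)=0$ for some $x_0>0$, then $\int_{x_0}^\infty(\rho\eta'^2+Q\eta^2)=0$, and so $\eta\equiv0$. Thus $\eta$ either vanishes identically or has one sign.

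Now put $M(x)=\int_0^x\rho$ and take the even test vector $Y=(x\psi,\,-\psi'+\frac12M\psi)$. The identities
$$L_-(x\psi)=-2\psi',\qquad L_+\psi'=-2x\psi,\qquad L_-(M\psi)=-4\rho\psi'$$
give $H_2Y=\big((2x\rho-M)\psi,\,0\big)$. This vector is orthogonal to the kernel, so
$$0=-\int_0^\infty(\rho\xi)'(2x\rho-M)=\int_0^\infty\xi\,(x\rho^2)'=-\int_0^\infty x\rho^2\eta .\tag{8}$$
The boundary terms at $0$ vanish because $\rho\xi=\psi h'-\psi'h$ is bounded. Equation (8) forces $\eta\equiv0$. As $h$ is even, it is a multiple of $x\psi$.

**Step 3: counting.** The state $\psi$ depends continuously on $\nu$, since $L_+>0$ on odd functions. By Step 2 the even kernel has constant dimension, so $n(H_2)$ on even functions does not depend on $\nu$.

At $\nu=3$ this operator has one negative eigenvalue and a double zero. By the overlaps of Sec. III A, the double zero splits at first order according to a positive multiple of
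$$\begin{pmatrix}1&\sqrt2\\\sqrt2&2\end{pmatrix},$$
whose eigenvalues are $0$ and $3$. The first eigenvalue belongs to the Kohn mode and stays exactly zero. Hence $n(H_2)=1$ on even functions for every $\nu>3$.

The Kohn mode has $\langle X,JX\rangle=\int\rho>0$. For $\omega_2$ slightly below $2$, the second even eigenvalue of $H_{\omega_2}$ is therefore strictly positive.

Next let $x_0$ be the first positive zero of $\psi'$, and let $\varphi=\psi'\mathbf 1_{|x|<x_0}$. Then
$$\langle\varphi,L_-\varphi\rangle\le\langle\varphi,L_+\varphi\rangle=-\int_{|x|<x_0}2x\psi\psi'<0 .$$
For small $\omega_1>0$, $H_{\omega_1}$ is thus negative on the span of $(\varphi,0)$ and $(0,\varphi)$. It is also negative on the odd vector $(\tau\psi,\psi)$ for small $\tau>0$. The proof of Lemma 1 applies on the line and gives the theorem. ∎

Return to the lattice, with $\nu\to\nu_0\in(3,\infty)$. In oscillator units the potential tends locally to $x^2$ and exceeds $cx^2$ on the cell. The condensate is bounded and decays uniformly. It is bounded below on the half cell by a fixed multiple of the linear Bloch state, which is a subsolution. By uniqueness it converges to the harmonic one-node state.

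The negative test functions of Step 3 can be cut off and used in the lattice. If $H_{\omega_2}$ had two negative Neumann eigenvalues along the sequence, confinement would make their eigenfunctions converge in $L^2$. The limits would span a two-dimensional even space on which the harmonic $H_{\omega_2}$ is nonpositive, contrary to Step 3. Lemma 1(ii) gives $\Gamma=0$ for large $V_L$.

### C. Thomas-Fermi regime

Let $\varepsilon=1/\nu\to0$ and $m=\mu/V_L\to m_0<W(\pi/2)$, where $m_0=0$ is allowed. We measure $x$ in units of $\sqrt m$, and energy and $\rho$ in units of $\mu$. We also put $\omega=\sqrt{V_L}\,\Omega$ and replace $f$ by $\varepsilon f$. The half cell becomes $(0,b)$ with $b=\pi/(2\sqrt m)$, and
$$V(x)=W(\sqrt m\,x)/m,\qquad q=V+\rho-1,\qquad L_-=-\varepsilon^2\partial_x^2+q .$$
The maximum principle gives $\rho\le1$. Up to a positive factor, the Neumann form of $H_\omega$ is
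$$B(X)=\langle f,L_+f\rangle+\varepsilon^{-2}\langle h,L_-h\rangle-2\Omega\langle f,h\rangle .\tag{9}$$
Put $A=\sqrt{1-V}$, let $R$ be the zero of $A$, and let $T=\tanh(x/\sqrt2\varepsilon)$. The letters $c,C$ denote positive constants.

**Profile.** On $[0,x_1]$, for any fixed $x_1<R$,
$$\psi=AT+O(\varepsilon^2),\qquad\psi'=(AT)'+O(\varepsilon).\tag{10}$$
To see this, take $\Phi=\kappa A\tanh(\kappa x/\sqrt2\varepsilon)$ with $\kappa=1\pm C\varepsilon^2$, and fix $x_1<x_1'<R$. On $[0,x_1']$ the ratio $y=\psi/\Phi$ satisfies
$$\varepsilon^2(\Phi^2y')'=\Phi^2y\left[\Phi^2(y^2-1)-e\right],\qquad e=A^2(1-\kappa^2)+O(\varepsilon^2),$$
and $\Phi^2y'=0$ at the origin.

For the upper sign and large $C$, we have $e<0$. Once $y$ exceeds $1$ it increases, and on $[x_1,x_1']$ the difference $y-1$ grows at a rate $c/\varepsilon$. Since $\psi\le1$, we get $y\le1+O(e^{-c/\varepsilon})$ on $[0,x_1]$.

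For the lower sign, $1-y$ grows in the same way until $y=1/2$. Sturm comparison would then produce a zero of $y$ within a distance $O(\varepsilon)$. Hence $y\ge1-O(e^{-c/\varepsilon})$ on $[0,x_1]$.

This proves the first estimate in (10). The equation then gives $(\psi-AT)''=O(1)$, and interpolation gives the second.

**Sound modes.** Let $\mathcal Z$ be the space of pairs $(r,g)$ that vanish at $x=\varepsilon$. Put $\|r\|_+^2=\langle r,L_+r\rangle$ and $\|g\|_-^2=\varepsilon^{-2}\langle g,L_-g\rangle$. These are norms. Indeed, on $(0,\varepsilon)$ we have $L_\pm\ge\pi^2/4-1$. On $(\varepsilon,b)$, with $g=\psi\theta$, the contribution to $\|g\|_-^2$ is $\int\rho\theta'^2$, and the contribution to $\|r\|_+^2$ is at least $2\int\rho r^2$.

Let $s_1\ge s_2\ge\dots$ be the singular values of the pairing $\langle r,g\rangle$ in these norms. Relative to $\|r\|_+^2+\|g\|_-^2$, the eigenvalues of $B$ on $\mathcal Z$ are $1\pm\Omega s_j$.

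**Lemma 2.** *For each $j$, $s_j\to[2\lambda_j(m_0)]^{-1/2}$.*

*Proof.* We first control the edge of the cloud. Fix $R<x_2'<x_2<b$, and let $\ell=R-x_1$ be small. The constants below do not depend on $\ell$.

The Riccati equation $\varepsilon^2(w'+w^2)=q$, with $w(b)=0$, gives $w<0$ on $(R,b)$ and $w(x_2)\to-\infty$. Its derivative shows that $w\le-V'/2\rho$ at any interior maximum of $w$. By (10), $w(x_1)\to-V'/2A^2$. Hence on $[x_1,x_2]$ we obtain successively
$$w<0,\qquad\rho\le C\ell,\qquad|w|\ge c/\ell .$$
Also $|w|\le C/\varepsilon$ on $[R/2,x_2]$, since otherwise the Riccati solution would blow up.

Take a smooth partition $\chi_1^2+\chi_2^2+\chi_3^2=1$ with supports in $[0,2R/3)$, $(R/2,x_2)$ and $(x_2',b]$. On the first and third pieces $L_+\ge c$. On the second, $L_+\ge V'/|w|$, because $-\psi'>0$ there and $L_+(-\psi')=V'\psi$. All three bounds are at least $c\varepsilon$, so they absorb the localization error $O(\varepsilon^2)\int r^2$. Therefore
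$$\int_0^{R/2}r^2+\int_{x_1}^{x_2}\frac{r^2}{|w|}+\int_{x_2}^br^2\le C\|r\|_+^2 .\tag{11}$$

For $g$, integrate by parts using $\rho|w|=-\rho'/2$, and note that $\theta(x_1)^2\le C\log(1/\ell)\|g\|_-^2$. This gives
$$\int_{x_1}^{x_2}|w|g^2\le(\rho\theta^2)(x_1)+\int_{x_1}^{x_2}\frac{\rho\theta'^2}{|w|}\le C\ell\log(1/\ell)\,\|g\|_-^2 .\tag{12}$$
Localization with $\chi_3$ then gives $\int_{x_2}^bg^2\le C\varepsilon^2\|g\|_-^2$. For unit $r$ and $g$, the region $x>x_1$ thus contributes at most $C(\sqrt{\ell\log(1/\ell)}+\varepsilon)$ to $\langle r,g\rangle$. The region $x<\varepsilon$ contributes $O(\varepsilon)$.

Now take a sequence with $\|g\|_-$ bounded. Along a subsequence $\theta\to\theta_0$ locally uniformly in $(0,R)$, with $\theta_0(0)=0$ and $\int A^2\theta_0'^2\le\liminf\|g\|_-^2$. We claim that
$$\sup_r\frac{\langle r,g\rangle^2}{\|r\|_+^2}\to\frac12\int_0^R\theta_0^2 .$$
The upper bound follows from $\|r\|_+^2\ge2\int_\varepsilon^b\rho r^2$ and the edge estimate, on letting $\ell\to0$. The lower bound follows by testing with $r\in C_c^\infty(0,R)$, for which $\|r\|_+^2\to2\int A^2r^2$.

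Finally, $C_c^\infty(0,R)$ is dense in the form domain of the rescaled problem (3), because $A^2$ vanishes linearly at $R$. For $\theta$ in this class, $\|\psi\theta\|_-^2\to\int A^2\theta'^2$. The min-max principle completes the proof. ∎

**Soliton modes.** Let $\gamma$ be a smooth cutoff, equal to $1$ on $[0,R/4]$ and supported in $[0,R/2)$. Define
$$X_0=\gamma\left(0,\ \sqrt\varepsilon\,\operatorname{sech}\frac{x}{\sqrt2\varepsilon}\right),\qquad X_1=\gamma\left(\varepsilon^{-1/2}T',\ -\Omega\sqrt{\varepsilon/2}\right).$$
The full form domain is $\operatorname{span}(X_0,X_1)\oplus\mathcal Z$.

By (10), on the support of $\gamma$ we have $q=T^2-1+O(\varepsilon^2)$ and $L_+(\gamma T')=O((x^2+\varepsilon^2)T')$. Using $\sqrt2\varepsilon T'=1-T^2$, we find for any $X=(f,h)$
$$B(X_1,X)=\sqrt{\varepsilon/2}\left[\Omega^2\langle\gamma,f\rangle-\Omega\langle K,h\rangle\right]+O(\varepsilon)\|f\|_{L^2(0,R/2)},\tag{13}$$
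where $K=\varepsilon^{-2}(q+1-T^2)\gamma-\gamma''$ is uniformly bounded. In particular $B(X_1,\cdot)$ has norm $O(\sqrt\varepsilon)$ on $\mathcal Z$, and $B(X_1,X_0)=O(\sqrt\varepsilon)$.

To compute the diagonal terms, use (10) and $L_+\psi'=-V'\psi$:
$$\langle\gamma T',L_+\gamma T'\rangle=\langle\gamma T',L_+\psi'\rangle+O(\varepsilon^3)=-\int_0^\infty2xTT'+o(\varepsilon)=-\sqrt2\,\varepsilon+o(\varepsilon).$$
Also $\langle\gamma,L_-\gamma\rangle=-\sqrt2\,\varepsilon+O(\varepsilon^2)$. The sech function is an eigenfunction of $-\varepsilon^2\partial_x^2+T^2-1$ with eigenvalue $-1/2$. Hence
$$B(X_0)\to-\frac1{\sqrt2},\qquad B(X_1)\to\frac{\Omega^2-2}{\sqrt2}.\tag{14}$$
The zero at $\Omega=\sqrt2$ is the soliton frequency of [9].

**Stability.** Suppose that $\lambda(m_0)>1$, and choose $\sqrt2<\Omega_2<\sqrt{2\lambda(m_0)}$. By Lemma 2, (13) and (14), $B$ at $\Omega_2$ is positive on $\operatorname{span}(X_1)\oplus\mathcal Z$. This space has codimension one, so the Neumann count is at most one.

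At $\Omega_1=1$, $B$ is negative definite on $\operatorname{span}(X_0,X_1)$, and we extend these vectors evenly. A third, odd, direction is $(r,\psi\theta)$. Here $\theta=1$ apart from a logarithmic cutoff just below $R$, and $r\in C_c^\infty(0,R)$ approximates $\theta/2A$. The limit of $B$ on this vector is arbitrarily close to $\int A^2\theta'^2-\frac12\int\theta^2$, which is negative.

Lemma 1(ii) now gives $\Gamma=0$ for small $\varepsilon$. Once $m_*$ is identified, this completes the proof of Theorem 1(b).

### D. The second instability

Take $W=\sin^2x$. The substitution $\tan t=y\sqrt{m/(1-m)}$ turns (3) into
$$-[(1-y^2)\vartheta_y]_y=\frac{\lambda\,\vartheta}{1-m+my^2},\qquad0<y<1 .$$
The weight increases with $m$, so $\lambda(m)$ is strictly decreasing.

To locate $m_*$, put $z=\cos t$ and $\vartheta_\beta=\sin t/(\beta+z)$. Then
$$-[(m-\sin^2t)\vartheta_\beta']'-\vartheta_\beta=\frac{p(z)\,\vartheta_\beta}{(\beta+z)^2},$$
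$$p(z)=\beta z^3+(3\beta^2-1)z^2-\beta^2+(1-m)(2-\beta^2+\beta z).$$
Pairing with the positive first eigenfunction shows that $\lambda-1$ has the sign of $p$ whenever $p$ has one sign on $[\sqrt{1-m},1]$.

For $(\beta,m)=(1/2,\sqrt3/2)$, $p$ vanishes at the left endpoint and increases. For $(\beta,m)=(2/5,9/10)$, we have $25p=10z^3-13z^2+z+3/5<0$ on the whole interval. Thus $\sqrt3/2<m_*<9/10$.

At $m_*$ the lowest sloshing frequency $\sqrt{2\lambda}$ meets the soliton frequency $\sqrt2$. To prove (c) we must show that the two modes couple. The Neumann problem suffices, since its modes extend by reflection to periodic BdG modes.

Let $(r_1,g_1)$ be the normalized singular pair belonging to $s_1$, and put $X_2=(r_1,g_1)/\sqrt2$. The proof of Lemma 2 shows that $g_1\to A\theta_0$, where $\theta_0$ is the first eigenfunction, with $\int A^2\theta_0'^2=1$. No energy is lost in this limit, so none concentrates at the origin. Testing $L_+r_1=g_1/s_1$ against $C_c^\infty(0,R/2)$ shows that $r_1-\theta_0/(2s_1A)\to0$ weakly in $L^2(0,R/2)$.

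Let $\mathcal Z'$ be the orthogonal complement of $X_2$ in $\mathcal Z$. Then $B(X_2)=1-\Omega s_1$ and $B(X_2,\mathcal Z')=0$. Applying $L_-$ to the second component of $X_0$ gives a function of size $O(\sqrt\varepsilon\,e^{-cx/\varepsilon})$. Moreover $|g(x)|^2$ is at most $C(x+\varepsilon)$ times the part of $\|g\|_-^2$ coming from $[0,x+\varepsilon]$, for $x\le R/2$. It follows that $B(X_0,\cdot)$ is bounded on $\mathcal Z$ and that $B(X_0,X_2)\to0$.

For $m$ near $m_*$ and $\Omega=\sqrt2$, $B$ is uniformly negative on $X_0$. It is uniformly positive on $\mathcal Z'$, because $\lambda_2>1$. It therefore has a bounded inverse on $\operatorname{span}(X_0)\oplus\mathcal Z'$. Extending $B$ bilinearly, this remains true in a fixed complex disc around $\sqrt2$.

Eliminating this subspace leaves a symmetric $2\times2$ matrix $F(\Omega)$, which is analytic in the disc and real on the real axis. The zeros of $\det F$ are BdG frequencies, and
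$$F_{11}=\frac{\Omega^2-2}{\sqrt2}+o(1),\qquad F_{22}=1-\Omega s_1+o(1),\qquad F_{12}=B(X_1,X_2)+o(\sqrt\varepsilon).$$

Since $q/\varepsilon^2=\psi''/\psi$, (10) implies that $K$ converges weakly to $\gamma A''/A-\gamma''$. As $(m,\Omega)\to(m_*,\sqrt2)$, Eq. (13) therefore yields
$$\frac{F_{12}}{\sqrt\varepsilon}\to\frac1{\sqrt2}\int_0^R\left[\frac\gamma A\,\theta_0-A^2\Big(\frac\gamma A\Big)'\theta_0'\right]=\frac{\theta_0'(0)}{\sqrt2}.\tag{15}$$
The last equality uses $-(A^2\theta_0')'=\theta_0$. The limit is nonzero, since $\theta_0(0)=0$ and $\theta_0\not\equiv0$.

Each of $F_{11}$ and $F_{22}$ has one simple real zero in the disc. At fixed large $V_L$ these zeros depend continuously on $m$. They approach $\sqrt2$ and $\sqrt{2\lambda(m)}$, so they change order across $m_*$. We can thus choose $m=m_*+o(1)$ so that they coincide, at some $\Omega_*$. Putting $\Omega=\Omega_*+\sqrt\varepsilon\,\zeta$, we obtain
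$$\varepsilon^{-1}\det F\to-\sqrt2\,\zeta^2-\tfrac12\theta_0'(0)^2$$
locally uniformly in $\zeta$. By Hurwitz's theorem there is a frequency with
$$\operatorname{Im}\Omega=\sqrt\varepsilon\left(2^{-3/4}|\theta_0'(0)|+o(1)\right).$$
Finally, $\varepsilon=1/(m\sqrt{V_L})$ and $|\theta_0'(0)|=m_*^{3/4}|\vartheta_*'(0)|$. Then $\Gamma\ge2\sqrt{V_L}\operatorname{Im}\Omega$ gives Theorem 1(c). ∎

### E. Stability in superlattices

Ref. [4] found that a superlattice can suppress the three-mode instability by increasing the detuning and moving the $d$-orbital to a shallow site. The results above give a guarantee that extends to strong interactions and needs only one well per cell. It agrees with the numerical stability found for a single stiffened trap [6].

**Theorem 3.** *Suppose that $W''''(0)>0$ and that $\lambda(m)>1$ on $[0,\bar m]$, where $\bar m<W(\pi/2)$. Then for all sufficiently large $V_L$, $\Gamma=0$ for every $\mu\in(E_p,\bar mV_L]$. In particular this holds for*
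$$W=2\sin^2x-\tfrac14\sin^22x$$
*with $\bar m=1.8$, which is $90\%$ of the barrier height.*

*Proof.* Now $\delta<0$, so the main term in (5) is at least $\delta^2+U^2/64$. This settles the case $\nu\to3$. Secs. III B and C cover the other two cases.

In the example $W=\sin^2x+\sin^4x$, so $W''''(0)=16$. The function $W'(t)-t$ vanishes at $0$, and its derivative $1+4\cos2t-4\cos^22t$ changes sign once on $(0,\pi/2)$, from positive to negative. At $t=5\pi/12$ we have $W'=1+\sqrt3/4>t$ and $W>1.8$. Hence $W'(t)>t$ on $(0,t_m]$ for every $m\le1.8$. Pairing the trial function $\vartheta=t$ with the first eigenfunction of (3) gives $\lambda(m)>1$. ∎

## IV. Conclusions

In a deep sinusoidal lattice, the $p$-band condensate is unstable for $1.37\,E_R\lesssim U\lesssim46.6\,E_R$, where $E_R$ is the recoil energy. In this window the loss rate is asymptotically at most $2\sqrt2\,E_R/\hbar$. Stronger repulsion restores stability, which then lasts until $\mu\approx m_*V_L$. There the dark soliton in each well resonates with the sloshing of the surrounding cloud, and the loss rate is at least of order $(V_L/E_R)^{1/4}E_R/\hbar$. The three-mode theory does not contain this instability. A second lattice harmonic can remove the first window entirely.

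These results concern linear stability in the one-dimensional Gross-Pitaevskii theory, and do not address nonlinear or quantum decay. Lemma 1 holds at every depth, and Theorem 2 involves no small parameter. Theorems 1 and 3 give no explicit value for the required depth, so they make no quantitative claim at the depths near $20\,E_R$ considered in [4]. We have also not classified the stability beyond $m_*$.
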